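\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{An elementary proof of Palamodov's reconstruction formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract: }Palamodov's inversion formula for integrals over a regular
family of curves is deduced from one pointwise estimate, which shows that the
regularized kernel is an approximate identity.

\section{Introduction}

Palamodov \cite{P1} showed that a Funk-Radon transform has an exact inversion
of Radon's type whenever a certain principal value integral $N(x,y)$ vanishes
for $x\neq y$. His proof rests on the calculus of Fourier integral operators
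and on a deformation of chains in $\mathbb{C}^{2}$. We give a short proof that
needs only integration by parts and basic facts on the Lebesgue integral. The
idea is to keep the parameter $\ve$ in the definition of the principal value
positive until the last step. If $N=0$, the kernel so obtained is dominated by
a multiple of the Poisson kernel, and both the formula and its convergence
follow from this bound. The argument works for smooth generating functions and
in every $L_{p}$, $1\leq p<\infty$.

\section{Curves and integrals}

Throughout, $X$ is a smooth surface with a Riemannian metric $\mathrm{g}$, area
element $\dd S$ and line element $\dd_{\mathrm{g}}s$. We consider a
\textit{generating} function
\[
\Phi(x;\lambda,\varphi)=\lambda+\psi(x,\varphi),\qquad x\in X,\ \lambda\in
\mathbb{R},\ \varphi\in S^{1},
\]
where $\psi$ is real and smooth and $\dd_{x}\psi\neq0$. The Funk-Radon
transform of a compactly supported integrable function $f$ is
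\[
M_{\Phi}f(\lambda,\varphi)=\int_{\Phi(\cdot;\lambda,\varphi)=0}
\frac{f\,\dd_{\mathrm{g}}s}{|\nabla_{\mathrm{g}}\psi|}.
\]
Take $\psi(\cdot,\varphi)$ as one of two local coordinates. Fubini's theorem
then shows that for each $\varphi$ this integral exists for almost all
$\lambda$, and that
\begin{equation}
\int_{\mathbb{R}}b(\lambda)M_{\Phi}f(\lambda,\varphi)\,\dd\lambda
=\int_{X}b(-\psi(y,\varphi))f(y)\,\dd S(y) \label{co}
\end{equation}
for every bounded continuous function $b$.

As in \cite{P1,P2}, the principal value of an integral containing $1/u^{2}$ is
obtained by replacing this factor with $\re(u+i\ve)^{-2}$ and letting
$\ve\searrow0$. Thus
\[
(P)\int\frac{\rho}{u^{2}}=-\lim_{\ve\searrow0}\int q_{\ve}(u)\rho,\qquad
q_{\ve}(s)\doteq\re\frac{1}{(\ve-is)^{2}}=\frac{\ve^{2}-s^{2}}{(\ve^{2}+s^{2})^{2}}.
\]
Note that $q_{\ve}$ is even, $|q_{\ve}|\leq\ve^{-2}$ and
$\ve^{2}q_{\ve}(s)=q_{1}(s/\ve)$.

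\section{Main theorem}

Following \cite{P1}, we say that $\Phi$ is \textit{regular} if

(\textbf{i}) $\dd_{x}\psi\wedge\dd_{x}\psi_{\varphi}^{\prime}$ vanishes nowhere
on $X\times S^{1}$, and

(\textbf{ii}) $\psi(x,\varphi)=\psi(y,\varphi)$ and
$\psi_{\varphi}^{\prime}(x,\varphi)=\psi_{\varphi}^{\prime}(y,\varphi)$
together imply $x=y$.

\begin{theorem}
\label{R}Suppose that $\Phi=\lambda+\psi$ is regular and that
\[
N(x,y)\doteq(P)\int_{0}^{2\pi}\frac{\dd\varphi}{(\psi(x,\varphi)-\psi(y,\varphi))^{2}}=0
\]
whenever $x\neq y$. Let $1\leq p<\infty$. Then every
$f\in L_{p}(X)_{\mathrm{comp}}$ satisfies
\begin{align}
f(x)&=-\frac{1}{4\pi^{2}D(x)}\,(P)\int_{0}^{2\pi}\int_{\mathbb{R}}
\frac{M_{\Phi}f(\lambda,\varphi)}{\Phi^{2}(x;\lambda,\varphi)}\,
\dd\lambda\,\dd\varphi,\label{rec}\\
D(x)&=\frac{1}{2\pi}\int_{0}^{2\pi}\frac{\dd\varphi}{|\nabla_{\mathrm{g}}\psi(x,\varphi)|^{2}},
\nonumber
\end{align}
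where the principal value converges in $L_{p}(X)_{\mathrm{loc}}$.
\end{theorem}

\textbf{Remark 1.} For $p=2$ and $\psi$ analytic in $x$ this is the main theorem
of \cite{P1}. There the integral operator in (\ref{rec}) is first shown to be
continuous in $L_{2}$, as a composition of two Fourier integral operators. Its
kernel is supported on the diagonal, so it is multiplication by a function, and
this function is computed by complex deformation. Fourier integral operators
had been used earlier by Beylkin \cite{B} to construct a parametrix. In
\cite{P2} Palamodov removed analyticity and treated all dimensions. That proof
still depends on the $L_{2}$ continuity lemma, and it finds the multiplier by
rescaling and by integrating by parts in $x$ down to a logarithm. We use these
two devices as well, but we integrate by parts in $\varphi$. The resulting
pointwise estimate makes the continuity lemma and the support argument
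unnecessary. A version for more general $\Phi$ and sufficiently smooth $f$ is
given in the book \cite{P3}; we know it only from the statement in
\cite[Theorem 1]{P4}.

\textbf{Remark 2.} For straight lines, viewing a filtered back projection as an
approximate identity is the well-known convolution-backprojection method, see
e.g.\ \cite{Ru}. In that case the filter $q_{\ve}$ gives exactly the Poisson
kernel, see Alimov, David, Nolte and Sherman \cite{A}. The last step of the
proof below is the standard argument for approximate identities
\cite[Ch.~I]{SW}. What we add is Lemma \ref{K}, which makes this method
available for curved families.

\medskip

\textbf{Proof of Theorem.} By (\textbf{i}) and (\textbf{ii}) the map
$x\mapsto(\psi(x,0),\psi_{\varphi}^{\prime}(x,0))$ is an injective local
diffeomorphism. We use it to identify $X$ with an open subset of
$\mathbb{R}^{2}$. The metric $\mathrm{g}$ remains arbitrary, and
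$\dd S=w(x)\dd x$ with $w$ smooth and positive. Fix an open set
$U\supset\operatorname{supp}f$ with compact closure in $X$. Every compact subset
of $X$ lies in such a set. By (\ref{co}),
\begin{align*}
I_{\ve}f(x)&\doteq\int_{0}^{2\pi}\int_{\mathbb{R}}q_{\ve}(\Phi(x;\lambda,\varphi))
M_{\Phi}f(\lambda,\varphi)\,\dd\lambda\,\dd\varphi
=\int_{U}K_{\ve}(x,y)f(y)w(y)\,\dd y,\\
K_{\ve}(x,y)&\doteq\int_{0}^{2\pi}q_{\ve}(\psi(x,\varphi)-\psi(y,\varphi))\,\dd\varphi.
\end{align*}
Since $D$ is continuous and positive, it suffices to show that
$I_{\ve}f\rightarrow4\pi^{2}Df$ in $L_{p}(U)$.

\begin{lemma}
\label{K}If $\Phi$ is regular, there is a constant $C$ such that
\[
\left|\frac{\partial}{\partial\ve}K_{\ve}(x,y)\right|\leq\frac{C}{|x-y|^{3}}
\]
for all $\ve>0$ and all $x\neq y$ in $U$.
\end{lemma}

The Lemma is proved below. By hypothesis $K_{\ve}(x,y)\rightarrow-N(x,y)=0$ as
$\ve\searrow0$, so integration in $\ve$ gives
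$|K_{\ve}(x,y)|\leq C\ve|x-y|^{-3}$. We also have $|K_{\ve}|\leq2\pi\ve^{-2}$.
For $x\in U$ and $z\in\mathbb{R}^{2}$ put
$k_{\ve}(x,z)=\ve^{2}K_{\ve}(x,x+\ve z)$ if $x+\ve z\in U$, and
$k_{\ve}(x,z)=0$ otherwise. With $C\geq2\pi$ the two bounds become
\begin{equation}
|k_{\ve}(x,z)|\leq B(z)\doteq C\min(1,|z|^{-3}),\qquad B\in L_{1}(\mathbb{R}^{2}).
\label{maj}
\end{equation}
Since $\ve^{2}q_{\ve}(s)=q_{1}(s/\ve)$ and $q_{1}$ is even, bounded and
continuous,
\[
\lim_{\ve\searrow0}k_{\ve}(x,z)=k(x,z)\doteq\int_{0}^{2\pi}
q_{1}(\langle\dd_{x}\psi(x,\varphi),z\rangle)\,\dd\varphi.
\]
In particular $|k(x,z)|\leq B(z)$.

We compute the integral of $k(x,\cdot)$ by exhausting the plane with discs. Let
$\zeta$ be linear coordinates on the $z$-plane that are orthonormal for
$\mathrm{g}(x)$, so that $w(x)\dd z=\dd\zeta$. For fixed $\varphi$ we may rotate
them so that $\langle\dd_{x}\psi,z\rangle=a\zeta_{1}$, where
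$a=|\nabla_{\mathrm{g}}\psi(x,\varphi)|$. The function $q_{1}(a\zeta_{1})$ is the
derivative of $\zeta_{1}/(1+a^{2}\zeta_{1}^{2})$. Integrating in $\zeta_{1}$ and
setting $\zeta_{2}=R\sin\theta$, we get
\[
\int_{|\zeta|<R}q_{1}(a\zeta_{1})\,\dd\zeta
=\int_{-\pi/2}^{\pi/2}\frac{2R^{2}\cos^{2}\theta}{1+a^{2}R^{2}\cos^{2}\theta}\,\dd\theta
\ \nearrow\ \frac{2\pi}{a^{2}}\qquad(R\rightarrow\infty).
\]
Integration over $\varphi$, followed by the limit in $R$, gives
\begin{equation}
w(x)\int_{\mathbb{R}^{2}}k(x,z)\,\dd z=4\pi^{2}D(x). \label{mass}
\end{equation}

Now let $F=wf$, extended by zero to $\mathbb{R}^{2}$. For $x\in U$ we have
$I_{\ve}f(x)=\int k_{\ve}(x,z)F(x+\ve z)\dd z$. Hence by (\ref{maj}) and
(\ref{mass})
\begin{equation}
\begin{split}
|I_{\ve}f(x)-4\pi^{2}D(x)f(x)|\leq{}&\int B(z)\,|F(x+\ve z)-F(x)|\,\dd z\\
&+|F(x)|\int|k_{\ve}(x,z)-k(x,z)|\,\dd z.
\end{split}
\label{err}
\end{equation}
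By Minkowski's inequality the $L_{p}$ norm of the first term is at most
$\int B(z)\Vert F(\cdot+\ve z)-F\Vert_{p}\,\dd z$. This tends to zero by
continuity of translations in $L_{p}$ and dominated convergence. The second term
tends to zero for each $x$ by (\ref{maj}), and it is bounded by
$2\Vert B\Vert_{1}|F(x)|$. So it tends to zero in $L_{p}(U)$ as well.
$\blacktriangleright$

\medskip

\textbf{Proof of Lemma.} Put $r=|x-y|$ and
\[
v(\varphi)=\frac{\psi(x,\varphi)-\psi(y,\varphi)}{r}.
\]
There are constants $c,C_{0}>0$, independent of $x\neq y$ in $U$ and of
$\varphi$, such that
\begin{equation}
|v^{(j)}|\leq C_{0}\quad(0\leq j\leq4),\qquad|v|+|v^{\prime}|\geq2c. \label{v}
\end{equation}
The upper bounds hold because smooth functions are Lipschitz on compact sets. If
the lower bound failed, there would be a sequence $(x_{m},y_{m},\varphi_{m})$
along which $|v|+|v^{\prime}|\rightarrow0$. We may assume that it converges to
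some $(x,y,\varphi)\in\overline{U}\times\overline{U}\times S^{1}$ and that
$(x_{m}-y_{m})/|x_{m}-y_{m}|$ converges to a unit vector $e$. If $x\neq y$, this
contradicts (\textbf{ii}). If $x=y$, then both $\dd_{x}\psi$ and
$\dd_{x}\psi_{\varphi}^{\prime}$ vanish on $e$ at $(x,\varphi)$, which
contradicts (\textbf{i}).

Set $t=\ve/r$ and $h(s)=\arctan(s/t)$. Then $h^{\prime}(s)=\re(t-is)^{-1}$ and
$h^{\prime\prime\prime}(s)=-2\re(t-is)^{-3}$, so that
\[
\frac{\partial}{\partial\ve}K_{\ve}(x,y)
=-2\re\int_{0}^{2\pi}\frac{\dd\varphi}{(\ve-irv)^{3}}
=\frac{1}{r^{3}}\int_{0}^{2\pi}h^{\prime\prime\prime}(v)\,\dd\varphi.
\]
Whatever the value of $t$, we have $|h|\leq\pi/2$ and
$|h^{\prime\prime\prime}(s)|\leq2|s|^{-3}$. Fix a smooth function
$\chi:\mathbb{R}\rightarrow[0,1]$ that is supported in $[-c,c]$ and equals $1$ on
$[-c/2,c/2]$. On the support of $\chi(v)$ we have $|v^{\prime}|\geq c$, so we can
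integrate by parts three times with the operator
$T\alpha=-(\alpha/v^{\prime})^{\prime}$:
\[
\int_{0}^{2\pi}h^{\prime\prime\prime}(v)\,\dd\varphi
=\int_{0}^{2\pi}(1-\chi(v))\,h^{\prime\prime\prime}(v)\,\dd\varphi
+\int_{0}^{2\pi}T^{3}(\chi(v))\,h(v)\,\dd\varphi.
\]
The first integrand on the right is at most $16/c^{3}$ in modulus. The function
$T^{3}(\chi(v))$ vanishes off the support of $\chi(v)$. On this support it is a
fixed polynomial in $1/v^{\prime}$, in $v^{\prime},\dots,v^{(4)}$ and in
$\chi(v),\dots,\chi^{\prime\prime\prime}(v)$. By (\ref{v}) the second integrand
is therefore also bounded independently of $x,y$ and $\ve$.
$\blacktriangleright$

\begin{corollary}
\label{C}Under the assumptions of Theorem \ref{R}, formula (\ref{rec}) holds at
every Lebesgue point of $f$. In particular it holds almost everywhere, and at
every point where $f$ is continuous.
\end{corollary}

\textbf{Proof.} Let $x\in U$ be such a point and let $m(\rho)$ be the mean of
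$|F-F(x)|$ over the disc of radius $\rho$ about $x$. Then $m$ is bounded and
$m(\rho)\rightarrow0$ as $\rho\rightarrow0$. Split the plane by the circles
$|z|=2^{j}$, $j\geq0$. The first term on the right of (\ref{err}) is then at most
$8\pi C\sum_{j\geq0}2^{-j}m(2^{j}\ve)$, which tends to zero. The second term
was treated above. $\blacktriangleright$

\medskip

\textbf{Remark 3.} If $f$ is smooth, so is $M_{\Phi}f$, and the inner integral in
$I_{\ve}f(x)$ equals
$\frac{1}{2}\int\log(\ve^{2}+\Phi^{2})\,\partial_{\lambda}^{2}M_{\Phi}f\,\dd\lambda$.
This converges uniformly in $\varphi$ as $\ve\searrow0$. Hence for smooth $f$ the
principal value in (\ref{rec}) may equally be taken in the inner integral.

\section{Trigonometric polynomials and Radon's reconstruction}

In most examples of \cite{P1} the difference
$\psi(x,\varphi)-\psi(y,\varphi)$ has the form $A\cos(\varphi-\theta)+b$ with
$|b|<A$. The kernel is then explicit. For $\re\eta>0$ we have
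$\int_{0}^{2\pi}(\eta-iA\cos\varphi)^{-1}\dd\varphi=2\pi(\eta^{2}+A^{2})^{-1/2}$,
and differentiation in $\eta$ gives
\[
K_{\ve}(x,y)=2\pi\re\frac{\eta}{(\eta^{2}+A^{2})^{3/2}},\qquad\eta=\ve-ib.
\]
As $\ve\searrow0$ the fraction tends to a purely imaginary number, so $N=0$. For
straight lines in the Euclidean plane, $b=0$ and $A=|x-y|$. In this case
$K_{\ve}/4\pi^{2}$ is the Poisson kernel, which shows that the exponent in
(\ref{maj}) cannot be improved.

\section{Higher dimensions}

The same proof covers both parities of the dimension. Let $X$ be a Riemannian
manifold of dimension $n\geq2$ and let $\Phi=\lambda+\psi(x,\omega)$, where
$\omega\in S^{n-1}$ and $\psi$ is real and smooth. Here regularity means that
$x\mapsto(\psi(x,\omega),\dd_{\omega}\psi(x,\omega))$ is an injective local
diffeomorphism for each $\omega$. Define $M_{\Phi}$ by integration over the
hypersurfaces $\Phi=0$ with the weight $1/|\nabla_{\mathrm{g}}\psi|$, and put
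\[
q_{\ve}(s)=\re\frac{1}{(\ve-is)^{n}},\qquad
D(x)=\frac{1}{|S^{n-1}|}\int_{S^{n-1}}\frac{\dd\omega}{|\nabla_{\mathrm{g}}\psi(x,\omega)|^{n}}.
\]
Let $I_{\ve}$ and $K_{\ve}$ be as in Section 3, with $S^{n-1}$ in place of
$S^{1}$.

\begin{theorem}
\label{N}Suppose that $\Phi$ is regular and that $K_{\ve}(x,y)\rightarrow0$ as
$\ve\searrow0$ whenever $x\neq y$. If $f\in L_{p}(X)_{\mathrm{comp}}$ and
$1\leq p<\infty$, then
\[
f=\frac{(n-1)!}{(2\pi)^{n}D}\,\lim_{\ve\searrow0}I_{\ve}f
\qquad\text{in }L_{p}(X)_{\mathrm{loc}}.
\]
\end{theorem}

The hypothesis says that the real part (for even $n$) or the imaginary part (for
odd $n$) of $\int(\psi(x,\omega)-\psi(y,\omega)+i0)^{-n}\dd\omega$ vanishes. For
$p=2$ the result is due to Palamodov \cite[Theorem 3.1]{P2}; our normalization
agrees with \cite[Theorem 1]{P4}.

\medskip

\textbf{Proof.} As before we identify $X$ with an open subset of
$\mathbb{R}^{n}$, and we put $k_{\ve}(x,z)=\ve^{n}K_{\ve}(x,x+\ve z)$ for
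$x+\ve z\in U$ and $k_{\ve}(x,z)=0$ otherwise. Only two calculations change.

First, let $t=\ve/r\leq1$ and
\[
h(s)=\frac{1}{(n-1)!}\re\left[(-i)^{n}(t-is)\log(t-is)\right].
\]
Then $h^{(n+2)}(s)=-n\re(t-is)^{-n-1}$, so
$\partial_{\ve}K_{\ve}=r^{-n-1}\int h^{(n+2)}(v)\dd\omega$. The argument for
(\ref{v}) bounds the derivatives of $v$ up to order $n+3$ and gives
$|v|+|\nabla v|\geq2c$, where $\nabla$ is the gradient on the sphere. Uniformly
in $t\leq1$, the function $h$ is bounded on $[-c,c]$ and
$|h^{(n+2)}(s)|\leq n|s|^{-n-1}$. Insert $\chi(v)$ and integrate by parts $n+2$
times with $T\alpha=-\operatorname{div}(\alpha\nabla v/|\nabla v|^{2})$. This
gives $|\partial_{\ve}K_{\ve}|\leq Cr^{-n-1}$ for $\ve\leq r$. Together with the
hypothesis and the bound $|q_{\ve}|\leq\ve^{-n}$, it yields (\ref{maj}) with
$B(z)=C\min(1,|z|^{-n-1})$.

Second, we replace the discs by a Gaussian cutoff. Since
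$(n-1)!\,q_{1}(s)=\int_{0}^{\infty}\tau^{n-1}e^{-\tau}\cos(\tau s)\dd\tau$, we have
\[
(n-1)!\int_{\mathbb{R}^{n}}q_{1}(a\zeta_{1})e^{-\delta^{2}|\zeta|^{2}/2}\dd\zeta
=\frac{(2\pi)^{n/2}}{a^{n}}\int_{0}^{\infty}\sigma^{n-1}
e^{-\delta\sigma/a-\sigma^{2}/2}\dd\sigma.
\]
As $\delta\searrow0$ the right-hand side increases to
$(2\pi)^{n}a^{-n}/|S^{n-1}|$. Thus (\ref{mass}) holds with the constant
$(2\pi)^{n}/(n-1)!$ in place of $4\pi^{2}$, and (\ref{err}) with the same constant
finishes the proof. $\blacktriangleright$

\end{document}
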